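\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\newcommand{\I}{\mathrm{i}}
\newcommand{\Sec}{\Gamma^\infty}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\sF}{\mathsf{F}}
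\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\ck}{\circ_\kappa}
\newcommand{\sk}{\star_\kappa}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pbw}{pbw}

\title{Natural Star Products on the Dual of a Lie Algebroid\\ from the Geodesic Spray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Neumaier and Waldmann that the dual of a
Lie algebroid, with its Poisson bracket gauged by a closed two-form, carries
natural star products. We obtain the same products, for all values of the ordering
parameter and all formal series of closed two-forms. Both Fedosov recursions are
replaced by one exponential of the geodesic spray, and the inductive estimates for
the orders of differentiation are replaced by one linear equation. We also deduce
that the Poincar\'e--Birkhoff--Witt product of a Lie algebroid with connection is
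bidifferential.
\end{abstract}

\section{Introduction}

By Kontsevich's formality theorem \cite{Ko}, every Poisson manifold admits a star
product. For special Poisson structures one still wants constructions which are
elementary and whose outcome can be inspected. Classical cases are duals of Lie
algebras \cite{Gu} and cotangent bundles \cite{BNW}. Both are instances of the dual
$E^*$ of a Lie algebroid $E\longrightarrow M$. Here the fibrewise polynomial
functions can be deformed by means of the universal enveloping algebra \cite{NWX}.
The delicate point is to obtain bidifferential operators, so that the product
extends to all smooth functions. The following notion of Gutt and Rawnsley
\cite{GR} also prescribes their orders.

\begin{Definition}[Natural star product]
A star product $\star=\sum_{k\ge0}\lambda^kC_k$ is natural if every $C_k$ is a
bidifferential operator of order at most $k$ in each argument.
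\end{Definition}

To a torsion-free $E$-connection $\nabla$, a number $\kappa\in\mathbb{R}$ and a
formal series $B=B_0+\lambda B_1+\cdots$ of closed $E$-two-forms, Neumaier and
Waldmann attach a product on the polynomial functions. Their main result
\cite[Theorem~3.7]{NW} states that it extends to a natural star product for the
Poisson bracket of $E^*$ gauged by $B_0$. The proof follows Fedosov \cite{Fe}. A
first recursion, based on the Koszul homotopy and the Bianchi identities, gives a
flat connection on a bundle of Weyl algebras. A second one gives the flat lift of
every polynomial function. An induction through the second recursion then bounds
the orders of differentiation of all Taylor coefficients of these lifts.

Our proof of the same theorem needs none of these three steps. It rests on two
observations.
\begin{enumerate}\itemsep=0pt
\item In the pull-back of the Lie algebroid to its own total space, the flow of the
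geodesic spray moves the vertical vector fields into a transversal subalgebra.
Projecting along it gives closed formulas for the connection and for the flat lifts
of the fibrewise \emph{affine} functions. Since the affine functions generate, no
other lifts have to be computed.
\item The connection and these lifts are affine in the momenta. Hence multiplication
by a generator involves only the \emph{first} Taylor coefficient of the other
factor. Flatness determines this coefficient by a linear equation whose solution is
visibly natural.
\end{enumerate}
We use no result of \cite{NW}, no Poincar\'e--Birkhoff--Witt (PBW) theorem and no
cohomology. The only constructions taken for granted are the Moyal product, and
pull-backs and central extensions of Lie algebroids.

Several ingredients come from earlier work. The Weyl algebra and the definition of
the product through flat elements are those of \cite{Fe,BNW,NW}. The link between
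Fedosov connections and exponential maps goes back to Emmrich and Weinstein
\cite{EW}; for Lie algebroids see Sti\'enon and Xu \cite{SX}, who work with the PBW
map. Moving the vertical directions by the flow of a spray is a known device for
constructing symplectic realizations and local groupoids, due to Crainic, Frejlich,
M\u{a}rcu\c{t}, Meinrenken, Cabrera and Salazar \cite{CM,FM,Me,CMS}.
Proposition~\ref{prop:spray} is a formal and twisted version of it. Testing
naturality on multiplication operators is taken from Karabegov \cite{Ka}. Our
contribution is to obtain the flat generators from the spray, and naturality from
Lemma~\ref{lem:natural}. Another existence proof, based on the
Hochschild--Kostant--Rosenberg theorem, was given by Dippell, Esposito and Schnitzer
\cite{DES}. It concerns homogeneous star products, so that $B_0=0$, and its
existence statement does not include naturality.

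Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:spray} contains the
construction and the main theorem. In Section~\ref{sec:fedosov} we check that the
products are exactly those of \cite{NW}. Section~\ref{sec:pbw} is an application to
the PBW product and is not needed for the theorem.

\section{Preliminaries on Lie algebroids and natural operators}
\label{sec:prelim}

Let $E\longrightarrow M$ be a Lie algebroid of rank $N$ with anchor $\varrho$ and
bracket $[\cdot,\cdot]_E$. Functions and sections are complex valued. The letters
$u,v$ denote functions on $M$ and $s,t$ denote sections of $E$. We put
$\nu=\lambda/\I$. A local frame $e_\alpha$ gives fibre coordinates $p_\alpha$ on
$E^*$ and $y^\alpha$ on $E$, and repeated indices are summed. We identify
\[
\cS=\bigoplus_{k\ge0}\Sec(\mathrm{S}^kE)
\]
with the algebra of fibrewise polynomial functions on $E^*$, so that
$s=s^\alpha p_\alpha$. Since $\Sec(E)$ is a finitely generated projective module,
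$\cS$ is generated by the affine functions $\cA=C^\infty(M)\oplus\Sec(E)$.

Fix $B\in\Sec(\Lambda^2E^*)[[\lambda]]$ with $\mathrm{d}_EB=0$, and define an
antisymmetric bracket on $\cA[[\nu]]$ by
\begin{equation}\label{eq:bracket}
\{u,v\}_B=0,\qquad \{u,s\}_B=\varrho(s)u,\qquad \{s,t\}_B=-[s,t]_E-B(s,t).
\end{equation}
Modulo $\lambda$ these formulas define the \emph{gauged Poisson bracket}
$\{\cdot,\cdot\}_{B_0}$ on $E^*$. A star product for this bracket has $1$ as its
unit and satisfies $C_0(f,g)=fg$ and $C_1(f,g)-C_1(g,f)=\I\{f,g\}_{B_0}$.

Fix also a torsion-free $E$-connection $\nabla$, with curvature $R$. It acts on all
tensor fields, with $\nabla_tu=\varrho(t)u$. On $\cS$ the operator $\nabla_t$ is a
vector field on $E^*$.

\begin{Definition}[Natural operator]
A series $T=\sum_{k\ge0}\nu^kT_k$ is natural if every $T_k$ is a differential
operator on $E^*$ of order at most $k$ which preserves $\cS$.
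\end{Definition}

Sums and products of natural operators are natural, and so is
$\sum_{n\ge0}\nu^nT^{(n)}$ if all $T^{(n)}$ are. The passage from polynomial to
smooth functions is the following standard fact.

\begin{Lemma}\label{lem:jets}
Let $C\colon\cS\times\cS\longrightarrow\cS$ be bilinear. Assume that $C(f,\cdot)$ and
$C(\cdot,f)$ are differential operators of order at most $k$ for each $f\in\cS$.
Then $C$ extends uniquely to a bidifferential operator on $E^*$, of order at most
$k$ in each argument. An identity between polydifferential operators which holds on
$\cS$ holds on $C^\infty(E^*)$.
\end{Lemma}

\begin{proof}
Every finite jet at $z\in E^*$ is the jet of an element of $\cS$. This gives the
uniqueness and the last claim. By assumption $C(f,g)(z)$ depends only on the
$k$-jets of $f$ and $g$ at $z$. In bundle coordinates $\zeta=(x,p)$, cut off in $x$,
we thus have $C(f,g)=\sum_{|I|,|J|\le k}c^{IJ}\partial_If\,\partial_Jg$ with
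$I!J!\,c^{IJ}(z)=C\big((\zeta-z)^I,(\zeta-z)^J\big)(z)$. Expanding by bilinearity
shows that $c^{IJ}$ is smooth.
\end{proof}

Finally we recall the pull-back of $E$ along $E\longrightarrow M$, see
\cite[Section~4.2]{Ma}. We take it formally along the zero section and extend it by
the two-form $-B$. Let $\cO=\prod_{k\ge0}\Sec(\mathrm{S}^kE^*)[[\nu]]$ be the algebra
of formal series in $y$ and $\nu$. Let $\fL$ be the $\cO$-module of triples
$Z=(X,\xi,w)$, where $w\in\cO$, where $\xi=\xi^\alpha e_\alpha$ is a section of $E$
with coefficients in $\cO$, and where $X$ is a formal vector field on $E$ of the
local form $\xi^\alpha\varrho(e_\alpha)+X^\alpha\partial_{y^\alpha}$. The bracket is
\begin{equation}\label{eq:pullback}
[Z,Z']=\Big([X,X'],\
\xi^\alpha\xi'^\beta[e_\alpha,e_\beta]_E+X(\xi'^\alpha)e_\alpha-X'(\xi^\alpha)e_\alpha,\
X(w')-X'(w)-B(\xi,\xi')\Big).
\end{equation}
It does not depend on the frame, and it obeys the Leibniz rule
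$[Z,w'Z']=w'[Z,Z']+X(w')Z'$. In a frame, the first two components are the bracket of
the product Lie algebroid $E\times T\mathbb{R}^N$, and the third is its central
extension by a closed two-form. Hence $\fL$ is a Lie algebra.

\section{The spray construction}
\label{sec:spray}

Let $\cW=\prod_{k\ge0}\Sec(\mathrm{S}^kE^*\otimes\mathrm{S}^\bullet E)[[\nu]]$ be the
space of formal series in $y$ and $\nu$ whose coefficients are polynomial in $p$.
Let $\sigma\colon\cW\longrightarrow\cS[[\nu]]$ be evaluation at $y=0$, and write
$\partial_t=t^\alpha\partial_{y^\alpha}$. For $\kappa\in\mathbb{R}$ the
$\kappa$-ordered Moyal product on $\cW$ is
\begin{equation}\label{eq:moyal}
b\ck b'=\mu\circ\exp\big((1-\kappa)\nu\,\partial_{p_\alpha}\otimes\partial_{y^\alpha}
-\kappa\nu\,\partial_{y^\alpha}\otimes\partial_{p_\alpha}\big)(b\otimes b'),
\end{equation}
where $\mu$ is the commutative product. It is associative, and $\partial_t$ and
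$\nabla_t$ are derivations of it. It is graded by the \emph{total degree}, in which
$y$ and $\nu$ both count one.

Let $\cF\subset\cW$ consist of the elements $w+w^\alpha p_\alpha$ which are affine in
$p$. On $\cF\otimes\cF$ the series \eqref{eq:moyal} stops at second order, and the
second order term is symmetric. For $c,c'\in\cF$ the commutator is therefore
\begin{equation}\label{eq:comm}
[c,c']_\kappa=-\nu\{c,c'\}_\fib,\qquad\text{where}\quad
\{c,c'\}_\fib=\partial_{y^\alpha}c\,\partial_{p_\alpha}c'
-\partial_{p_\alpha}c\,\partial_{y^\alpha}c'.
\end{equation}

We regard $\cF$ as a submodule of $\fL$ via
$w+w^\alpha p_\alpha\mapsto(-w^\alpha\partial_{y^\alpha},0,w)$, and we put
$h_t=(\nabla_t,t,0)\in\fL$. Then $1$, $p_\alpha$ and $h_\alpha=h_{e_\alpha}$ form a
local basis of $\fL$ over $\cO$. For $c,c'\in\cF$, formula \eqref{eq:pullback} gives
\begin{equation}\label{eq:table}
[c,c']=\{c,c'\}_\fib,\qquad [h_t,c]=\nabla_tc,\qquad
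[h_s,h_t]=h_{[s,t]_E}+R(s,t)-B(s,t),
\end{equation}
where the endomorphism $R(s,t)$ is read as
$R(s,t)^\beta_\alpha\,y^\alpha p_\beta\in\cF$.

\begin{Proposition}[Flat generators]\label{prop:spray}
There are a $C^\infty(M)$-linear map $\Sec(E)\ni t\mapsto r_t\in\cF$ and a
$\mathbb{C}[[\nu]]$-linear map $\tau\colon\cA[[\nu]]\longrightarrow\cF$ such that
\begin{enumerate}\itemsep=0pt
\item\label{it:initial} $\sigma(r_t)=0$ and $\sigma(\tau(a))=a$;
\item\label{it:flat} $\nabla_t\tau(a)+\{t-r_t,\tau(a)\}_\fib=0$;
\item\label{it:hom} $\{\tau(a),\tau(a')\}_\fib=\tau(\{a,a'\}_B)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The bracket of $\fL$ respects the grading in which $y^\alpha$, $h_\alpha$, $p_\alpha$
have degrees $1$, $0$, $-1$, and $\nu$ has degree $0$. The \emph{geodesic spray}
$G=y^\alpha h_\alpha$ has degree one. So
\[
\Phi=\exp(\ad G)
\]
is a well-defined automorphism of the Lie algebra $\fL$. By the Leibniz rule it
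preserves $\cO$ and satisfies $\Phi(wZ)=\Phi(w)\Phi(Z)$. Write $\equiv$ for equality
at $y=0$ of the coefficients in the local basis. Elements of positive degree are
$\equiv0$, and $[G,s]=h_s+y^\alpha\nabla_{e_\alpha}s$. Therefore
\[
\Phi(u)\equiv u,\qquad\Phi(h_s)\equiv h_s,\qquad\Phi(s)\equiv s+h_s .
\]
The vertical vector fields $w^\alpha p_\alpha$ form a subalgebra $\fV\subset\fL$. Its
image $\fH=\Phi(\fV)$ is a subalgebra, and an $\cO$-module with local basis
$\Phi(p_\alpha)\equiv p_\alpha+h_\alpha$. A matrix over $\cO$ which is invertible at
$y=0$ is invertible. Thus
\[
\fL=\fH\oplus\cF
\]
holds locally, and then globally, because the local decompositions are unique. Let
$\Pi\colon\fL\longrightarrow\cF$ be the $\cO$-linear projection along $\fH$. Put
$j(u+s)=u-h_s$ and define
\begin{equation}\label{eq:closed}
r_t=t+\Pi(h_t),\qquad\tau=\Pi\circ\Phi\circ j .
\end{equation}
From $\Pi(\Phi(t))=0$ we get $\Pi(h_t)\equiv-t$, which gives \ref{it:initial}).

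By \eqref{eq:table}, $j(a)$ normalizes $\fV$. Hence $\Phi(j(a))$ normalizes $\fH$.
So does $\tau(a)$, which differs from it by an element of $\fH$. Now
\begin{equation}\label{eq:H}
H_t=h_t-\Pi(h_t)=h_t+t-r_t
\end{equation}
belongs to $\fH$, so $[H_t,\tau(a)]\in\fH$. By \eqref{eq:table} this bracket is the
left-hand side of \ref{it:flat}), which lies in $\cF$. It therefore vanishes.

Finally, \eqref{eq:bracket} and \eqref{eq:table} give $[j(a),j(a')]=j(\{a,a'\}_B)$
modulo $\fV$. Applying $\Phi$, we get $[\tau(a),\tau(a')]=\tau(\{a,a'\}_B)$ modulo
$\fH$. Both sides lie in $\cF$, so they are equal.
\end{proof}

From now on $r$ and $\tau$ are given by \eqref{eq:closed}, and
$r_\alpha=r_{e_\alpha}$. We call $b\in\cW$ \emph{flat} if it is annihilated by all the
derivations
\begin{equation}\label{eq:D}
\cD_t=-\partial_t+\nabla_t+\nu^{-1}[r_t,\cdot\,]_\kappa .
\end{equation}
The flat elements form a subalgebra $\cK$ of $(\cW,\ck)$. By \eqref{eq:comm},
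Proposition~\ref{prop:spray}~\ref{it:flat}) says that every $\tau(a)$ is flat.

\begin{Lemma}[Naturality]\label{lem:natural}
For every $c\in\cF$ there are natural operators $\sL_c$ and $\sR_c$ such that
\begin{equation}\label{eq:LR}
\sigma(c\ck b)=\sL_c\,\sigma(b)\qquad\text{and}\qquad
\sigma(b\ck c)=\sR_c\,\sigma(b)\qquad\text{for all }b\in\cK .
\end{equation}
\end{Lemma}

\begin{proof}
For $\theta\in\mathbb{R}$ let
\[
\sF_\theta(c)=\sum_{n\ge0}\frac{(\theta\nu)^n}{n!}\,
\sigma\big(\partial_{y^{\alpha_1}}\cdots\partial_{y^{\alpha_n}}c\big)\,
\partial_{p_{\alpha_1}}\cdots\partial_{p_{\alpha_n}} .
\]
This operator is natural, and modulo $\nu$ it is multiplication by $\sigma(c)$. Put
$f=\sigma(b)$ and $\eta_\alpha=\nu\,\sigma(\partial_{y^\alpha}b)$. At most one
$p$-derivative can fall on $c$, so \eqref{eq:moyal} gives
\begin{equation}\label{eq:expand}
\begin{aligned}
\sigma(c\ck b)&=\sF_{-\kappa}(c)f+(1-\kappa)\,\sF_{-\kappa}(\partial_{p_\beta}c)\,\eta_\beta,\\
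\sigma(b\ck c)&=\sF_{1-\kappa}(c)f-\kappa\,\sF_{1-\kappa}(\partial_{p_\beta}c)\,\eta_\beta .
\end{aligned}
\end{equation}
It remains to express $\eta$ naturally in terms of $f$. Evaluating
$\nu\cD_{e_\alpha}b=0$ at $y=0$ gives
\begin{equation}\label{eq:linear}
\eta_\alpha=\nu\nabla_{e_\alpha}f+\sigma\big([r_\alpha,b]_\kappa\big).
\end{equation}
By \eqref{eq:expand} with $c=r_\alpha$, this has the form
$\eta_\alpha=P_\alpha f+Q_\alpha^\beta\eta_\beta$, with natural operators $P_\alpha$
and $Q_\alpha^\beta$ which do not depend on $b$. Moreover $Q$ vanishes modulo $\nu$,
because $\sigma(\partial_{p_\beta}r_\alpha)=\partial_{p_\beta}\sigma(r_\alpha)=0$.
Hence $\eta=\sum_{n\ge0}Q^nPf$, and the entries of $\sum_nQ^nP$ are natural. Insert
this into \eqref{eq:expand}. All formulas are tensorial in the indices, so the
resulting operators are globally defined.
\end{proof}

We can now prove the main theorem.

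\begin{Theorem}\label{thm:main}
Let $\kappa\in\mathbb{R}$ and let $B\in\Sec(\Lambda^2E^*)[[\lambda]]$ be
$\mathrm{d}_E$-closed.
\begin{enumerate}\itemsep=0pt
\item\label{it:bij} The map $\sigma\colon\cK\longrightarrow\cS[[\lambda]]$ is
bijective. If $\tau_\kappa$ denotes its inverse, then
\[
f\sk g=\sigma\big(\tau_\kappa(f)\ck\tau_\kappa(g)\big)
\]
is an associative product on $\cS[[\lambda]]$.
\item\label{it:order} For $f,g\in\cS$ one has $f\sk g=\sum_{k\ge0}\lambda^kC_k(f,g)$,
where $C_k\colon\cS\times\cS\longrightarrow\cS$ is a bidifferential operator of order
at most $k$ in each argument.
\item\label{it:star} The product $\sk$ extends uniquely to a star product on
$C^\infty(E^*)[[\lambda]]$. This star product is natural and quantizes
$\{\cdot,\cdot\}_{B_0}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $b\ne0$ be flat, and let $b_m$ be its nonzero part of lowest total degree. Of the
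three terms in \eqref{eq:D} only $\partial_t$ lowers the total degree, since
$\sigma(r_t)=0$. Hence $\partial_tb_m=0$ for all $t$, that is, $b_m=\sigma(b_m)$. So
$\sigma(b)\ne0$, and $\sigma$ is injective on $\cK$.

Modulo $\nu$ we have $\sigma(\tau(a_1)\ck\cdots\ck\tau(a_m))=a_1\cdots a_m$, and such
products span $\cS$. Correcting one power of $\nu$ at a time, we can write any
$f\in\cS[[\nu]]$ as
\begin{equation}\label{eq:lift}
f=\sigma(c),\qquad c=\sum_{n\ge0}\nu^nc_n,
\end{equation}
where each $c_n$ is a finite sum of $\ck$-products of elements $\tau(a)$. This $c$ is
flat, which proves \ref{it:bij}).

Consider the flat elements $c$ for which \eqref{eq:LR} holds with some natural
operators $\sL_c$ and $\sR_c$. They include all $\tau(a)$ by Lemma~\ref{lem:natural}.
They are closed under sums, products and series $\sum_n\nu^nc_n$, because flat
elements and natural operators are. By \eqref{eq:lift} they include every
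$\tau_\kappa(f)$. So $f\sk\cdot$ and $\cdot\sk f$ are natural operators for each $f$,
and Lemma~\ref{lem:jets} gives \ref{it:order}).

The same lemma extends the $C_k$ uniquely to $C^\infty(E^*)$ and preserves
associativity. Clearly $C_0(f,g)=fg$, and $1$ is the unit. By \eqref{eq:comm} and
Proposition~\ref{prop:spray}~\ref{it:hom}),
\begin{equation}\label{eq:cov}
a\sk a'-a'\sk a=-\nu\{a,a'\}_B=\I\lambda\{a,a'\}_B\qquad\text{for }a,a'\in\cA .
\end{equation}
The antisymmetric part of $C_1$ is a biderivation by associativity, so it is
determined on the generators. Thus $C_1(f,g)-C_1(g,f)=\I\{f,g\}_{B_0}$.
\end{proof}

\section{Relation to the Fedosov construction}
\label{sec:fedosov}

The product of \cite{NW} is defined by the formula in
Theorem~\ref{thm:main}~\ref{it:bij}), with the same algebra $(\cW,\ck)$ and with
derivations of the same form \eqref{eq:D}. There, however, $r$ is specified as the
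$\cW$-valued $E$-one-form of positive total degree which solves
$\delta r=Dr+\frac{\I}{\lambda}r\ck r-R+B$ and $\delta^{-1}r=0$. Written out, these
equations are
\begin{gather}
\partial_sr_t-\partial_tr_s=\nabla_sr_t-\nabla_tr_s-r_{[s,t]_E}
+\nu^{-1}[r_s,r_t]_\kappa-R(s,t)+B(s,t),\label{eq:fed1}\\
y^\alpha r_\alpha=0.\label{eq:fed2}
\end{gather}

\begin{Proposition}\label{prop:same}
The one-form $r$ in \eqref{eq:closed} is the unique solution of \eqref{eq:fed1} and
\eqref{eq:fed2} of positive total degree. Hence $\sk$ is the product of \cite{NW} for
the data $(\nabla,B,\kappa)$, and Theorem~\ref{thm:main} contains
\cite[Theorem~3.7]{NW}.
\end{Proposition}

\begin{proof}
The element $[H_s,H_t]-H_{[s,t]_E}$ belongs to $\fH$. By \eqref{eq:H},
\eqref{eq:table} and $\nabla_st-\nabla_ts=[s,t]_E$, it equals
\[
R(s,t)-B(s,t)-\nabla_sr_t+\nabla_tr_s+r_{[s,t]_E}
+\partial_sr_t-\partial_tr_s+\{r_s,r_t\}_\fib .
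\]
This lies in $\cF$, so it vanishes, and \eqref{eq:comm} gives \eqref{eq:fed1}. Next,
$\epsilon=y^\alpha p_\alpha\in\fV$ satisfies $[G,\epsilon]=G$. Thus
$\epsilon+G=\Phi(\epsilon)\in\fH$, and $y^\alpha r_\alpha=\Pi(\epsilon+G)=0$.

Suppose that two solutions differ, and let $d\ne0$ be the part of lowest total degree
of their difference. Then \eqref{eq:fed1} gives
$\partial_{y^\beta}d_\alpha=\partial_{y^\alpha}d_\beta$. Differentiating
$y^\alpha d_\alpha=0$ now yields $(1+y^\alpha\partial_{y^\alpha})d_\beta=0$. This
forces $d=0$, a contradiction.
\end{proof}

\begin{Remark}\label{rem:torsion}
The vanishing of the torsion was used only for \eqref{eq:fed1}. So
Theorem~\ref{thm:main} and \eqref{eq:fed2} hold for every $E$-connection. The
closedness of $B$ entered only through the Jacobi identity of $\fL$.
\end{Remark}

\section{Relation to the universal enveloping algebra}
\label{sec:pbw}

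Let $\nabla$ be any $E$-connection, and let $B=\nu B'$ with a closed two-form $B'$,
possibly zero. The twisted universal enveloping algebra $\cU$ is the
$\mathbb{C}[\nu]$-algebra generated by the vector space $\cA$, with unit $1\in\cA$ and
relations $u\cdot a=ua$ and $a\cdot a'-a'\cdot a=-\nu\{a,a'\}_B$. The PBW map of
$\nabla$ is the $C^\infty(M)[\nu]$-linear bijection
$\pbw\colon\cS[\nu]\longrightarrow\cU$ with
\[
\pbw(1)=1,\qquad
\pbw(s^{n+1})=s\cdot\pbw(s^n)-\nu\,\pbw\big(\nabla_s(s^n)\big),
\]
see \cite{LSX} and, for $B'\neq0$, \cite[Section~3]{DES}. A simple proof that such a
map leads to a bidifferential product is asked for in \cite[Section~6]{NW}. The
authors of \cite{DES} note that they know of no proof in the literature.

\begin{Corollary}[PBW product]
For $f,g\in\cS$ one has $\pbw^{-1}\big(\pbw(f)\cdot\pbw(g)\big)=f\star_0g$. In
particular, the PBW product extends to a natural star product on $E^*$.
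\end{Corollary}

\begin{proof}
For $\kappa=0$, equations \eqref{eq:expand} and \eqref{eq:linear} reduce to
\[
u\star_0f=uf,\qquad s\star_0f=sf+\nu\nabla_sf-\sF_1(r_s)f .
\]
By the first formula and \eqref{eq:cov}, the identity of $\cA$ extends to an algebra
morphism $\phi\colon\cU\longrightarrow(\cS[[\nu]],\star_0)$. In $\sF_1(r_s)s^n$, each
$y$-homogeneous part of $r_s=s^\alpha r_\alpha$ is evaluated at $y=s$, where it
vanishes by \eqref{eq:fed2}. Hence $s\star_0s^n=s^{n+1}+\nu\nabla_s(s^n)$. The powers
$s^n$ span $\cS$ over $C^\infty(M)$, so induction on $n$ gives
$\phi\circ\pbw=\mathrm{id}$. The claim follows.
\end{proof}

\end{document}
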